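\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Classification of spin models]{Classification of spin models on
distance-regular graphs and of prime size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E30, 05B20}
\keywords{spin model, distance-regular graph, association scheme}

\begin{abstract}
A spin model is a square matrix $W$ whose partition function gives a link
invariant. A distance-regular graph affords $W$ if its Bose--Mesner algebra
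contains $W$ and is contained in the Nomura algebra of $W$. B.~Curtin and
K.~Nomura described such graphs by two complex parameters, and it has
remained open which values of the parameters occur.

We determine all distance-regular graphs of diameter at least $3$ which
afford a spin model. We also prove that every spin model of prime size,
symmetric or not, is a Potts model or a model on a cyclic group.
\end{abstract}

\maketitle

\section{Introduction}

V.F.R.~Jones \cite{Jo} obtained link invariants from symmetric matrices
which he called spin models, and asked for their classification in small
sizes. K.~Kawagoe, A.~Munemasa and Y.~Watatani \cite{KMW} removed the
requirement of symmetry. The definition is recalled in
Section~\ref{sec:2}. The central problem of the subject is to find all
spin models.

Few are known. Up to a scalar, a \emph{Potts model} of size $m$ is a matrix
\[
I+x(J-I),\qquad x+x^{-1}=2-m,
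\]
where $J$ is the all-one matrix. There are models on finite abelian groups
\cite{BB,BBJ}. On $\ZZ_p$, for an odd prime $p$, these are
\begin{equation}\label{cyclic}
W(\alpha,\beta)=t_0\,\zeta^{(\alpha-\beta)^2+c(\alpha-\beta)}
\qquad(\alpha,\beta\in\ZZ_p),
\end{equation}
where $\zeta$ is a primitive $p$-th root of unity, $c\in\ZZ_p$, and $t_0$ is
a normalizing constant. F.~Jaeger \cite{J} found a model on the Higman--Sims
graph, and K.~Nomura \cite{N94} found models on the Hadamard graphs. The
latter were modified to give non-symmetric models by Jaeger and Nomura
\cite{JN}, and by T.~Ikuta and Munemasa \cite{IM}.

The examples of Jaeger and Nomura directed the search for new spin models
to distance-regular graphs. Every spin model $W$ lies in a Bose--Mesner
algebra $N(W)$, its \emph{Nomura algebra} \cite{N97,JMN}. A distance-regular
graph with Bose--Mesner algebra $M$ is said to \emph{afford} $W$ if
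$W\in M\subseteq N(W)$. Nomura \cite{N95} treated bipartite graphs. In
general, apart from degenerate cases, B.~Curtin and Nomura \cite{CN99,CN04}
expressed the intersection numbers in terms of two complex parameters, and
showed that the local graphs are strongly regular. J.~Caughman and N.~Wolff
\cite{CW} and Caughman \cite{C} restricted the parameters by inequalities,
which still leave two-dimensional regions. Nomura and P.~Terwilliger
\cite{NT1,NT2} gave conditions under which a distance-regular graph of
$q$-Racah type, if one were found, would produce a new spin model.

Our first theorem completes this search for diameter at least $3$.

\begin{theorem}\label{thm:1}
A distance-regular graph $\Gamma$ of diameter $d\geq3$ affords a spin model
if and only if it is one of the following:
\begin{itemize}
\item[\rm(a)] a cycle;
\item[\rm(b)] a Hamming graph $H(d,m)$ with $m\geq2$;
\item[\rm(c)] the folded $(2d+1)$-cube, the halved $(2d+1)$-cube, or the
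folded halved $4d$-cube;
\item[\rm(d)] the bipartite double of a complete graph $(d=3)$;
\item[\rm(e)] a Hadamard graph $(d=4)$;
\item[\rm(f)] the bipartite double of a strongly regular graph with parameters
\[
\bigl(\gamma^2(\gamma+3)^2,\ \gamma(\gamma^2+3\gamma+1),\ 0,\
\gamma(\gamma+1)\bigr)
\]
for an integer $\gamma\geq2$ $(d=5)$.
\end{itemize}
If $\Gamma$ contains a triangle, then every spin model afforded by $\Gamma$
is a scalar multiple of $\sum_ix^iA_i$, where the $A_i$ are the distance
matrices, $x+x^{-1}=2-m$ in {\rm(b)}, and $x=-1$ in {\rm(c)}.
\end{theorem}

\begin{remark}
No assumption is made on the entries of $W$ or on the $Q$-polynomial type of
$\Gamma$. The triangle-free case reduces quickly to Nomura's theorem
\cite{N95}, so the substance of Theorem~\ref{thm:1} concerns graphs with
triangles. These yield only tensor powers of Potts models and models on
elementary abelian $2$-groups. In (f), the value $\gamma=2$ corresponds to
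the Higman--Sims graph, and no other example is known.
\end{remark}

The main step of the proof is to show that the two parameters of Curtin and
Nomura are algebraic units. For this we attach to $W$ an infinite sequence of
idempotents, and use the integrality of all of their ranks.

Without the hypothesis of distance-regularity, E.~Bannai, Jaeger and A.~Sali
\cite{BJS} classified the symmetric spin models of size at most $7$. In
Section~\ref{sec:7}, we settle every prime size.

\begin{theorem}\label{thm:2}
Let $W$ be a spin model of prime size $p$, not necessarily symmetric. Then
$W$ is a Potts model, or $p$ is odd and the spins can be labeled by $\ZZ_p$
so that $W$ has the form {\rm(\ref{cyclic})}.
\end{theorem}

\section{Spin models and Nomura algebras}\label{sec:2}

Let $X$ be a set of size $n$, and put $V=\CC^X$. We write $\one$ for the
all-one vector and $\circ$ for the entrywise product. A \emph{spin model} is
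an $X\times X$ matrix $W$ with nonzero complex entries such that
\begin{align}
\sum_{z\in X}\frac{W(\alpha,z)}{W(\beta,z)}&=n\delta_{\alpha,\beta},
\label{type2}\\
\sum_{z\in X}\frac{W(\alpha,z)W(\beta,z)}{W(\gamma,z)}
&=D\frac{W(\alpha,\beta)}{W(\alpha,\gamma)W(\gamma,\beta)}\label{type3}
\end{align}
for all $\alpha,\beta,\gamma\in X$, where $D$ is a constant with $D^2=n$.
Define $Y_{\alpha\beta}\in V$ by
\[
Y_{\alpha\beta}(z)=W(z,\alpha)/W(z,\beta).
\]
The Nomura algebra $N(W)$ consists of the matrices for which all the
$Y_{\alpha\beta}$ are eigenvectors. It is the Bose--Mesner algebra of a
commutative association scheme, and it contains $W$ \cite{N97,JMN}.

Suppose that $W\in M\subseteq N(W)$, where $M$ is the Bose--Mesner algebra of
a symmetric association scheme with adjacency matrices $A_0=I,A_1,\dots,A_d$,
valencies $k_i$ and intersection numbers $p_{ij}^l$. Write
$\partial(\alpha,\beta)=i$ if $A_i(\alpha,\beta)=1$, and put
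$W=\sum_it_iA_i$. The next two lemmas are known (see \cite{JMN,CN99,NT1}); we
prove them to fix the conventions.

\begin{lemma}\label{lem:dual}
The primitive idempotents $E_0,\dots,E_d$ of $M$ can be numbered so that
$Y_{\alpha\beta}\in E_iV$ whenever $\partial(\alpha,\beta)=i$. If
$A_jE_i=P_{ij}E_i$, then
\begin{equation}\label{basic}
\sum_lp^i_{jl}\,(t_l/t_0)^{\pm1}=P_{ij}\,(t_it_j/t_0^2)^{\pm1}.
\end{equation}
Moreover, $E_i$ has rank $k_i$, $k_iP_{ij}=k_jP_{ji}$, and
$E_i\circ E_j=n^{-1}\sum_lp_{ij}^lE_l$.
\end{lemma}
\begin{proof}
Let $\partial(\alpha,\beta)=i$. Evaluating the eigenvector equation for
$A_jY_{\alpha\beta}$ at $\beta$ and at $\alpha$, we obtain (\ref{basic}) with
the eigenvalue in place of $P_{ij}$. So this eigenvalue depends only on $i$
and $j$. For fixed $\beta$, the $Y_{\alpha\beta}$ form a basis of $V$ by
(\ref{type2}). As $M$ has $d+1$ common eigenspaces, this gives the numbering
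and the ranks. Since $k_ip^i_{jl}=k_jp^j_{il}$, (\ref{basic}) implies
$k_iP_{ij}=k_jP_{ji}$. Hence the first and second eigenmatrices coincide, and
the Krein parameters equal the intersection numbers.
\end{proof}

Fix $\omega\in X$, and let $E_i^*$ be the diagonal projection onto
$\{z\mid\partial(\omega,z)=i\}$. Put
\[
U=\sum_it_i^{-1}E_i,\qquad U^*=\sum_it_i^{-1}E_i^*,\qquad \Omega=UU^*U.
\]

\begin{lemma}\label{lem:braid}
We have $W=DU$, $E_iU^*U=U^*UE_i^*$ and $UU^*E_i=E_i^*UU^*$. Consequently,
conjugation by $\Omega$ interchanges $E_i$ and $E_i^*$ for every $i$.
\end{lemma}
\begin{proof}
Condition (\ref{type3}) says
$WY_{\beta\gamma}=DW(\gamma,\beta)^{-1}Y_{\beta\gamma}$, so $W=DU$. Column
$\beta$ of $U^*W$ is $Y_{\beta\omega}$. This gives the second equality, and
the third is its transpose.
\end{proof}

The matrix $W^-=\sum_it_i^{-1}A_i=nW^{-1}$ is again a spin model with
$W^-\in M\subseteq N(W^-)$, and it gives the same numbering of the $E_i$.

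\section{Spin models on distance-regular graphs}\label{sec:3}

From here until the end of Section~\ref{sec:6}, $\Gamma$ is a
distance-regular graph of diameter $d\geq3$ which affords $W=\sum_it_iA_i$.
We use the notation $k,a_i,b_i,c_i$ of \cite{BCN}, and put $A=A_1$,
$\theta_i=P_{i1}$. The $\theta_i$ are distinct, and $\theta_0=k$. Define
\[
x_i=t_i/t_{i-1}\quad(1\leq i\leq d),\qquad
x=x_1,\quad y=x_2,\quad e=x_d,\quad q=y/x.
\]
Replacing $W$ by $W^-$ inverts all these numbers. By Lemma~\ref{lem:dual},
for $0\leq i\leq d$,
\begin{align}
c_ix_i^{\mp1}+a_i+b_ix_{i+1}^{\pm1}&=x^{\pm1}\theta_i,\label{lin}\\
c_i(\theta_{i-1}-\theta_i)+b_i(\theta_{i+1}-\theta_i)
&=(\theta_1-k)\theta_i,\label{rec}
\end{align}
where the terms containing $c_0$ or $b_d$ are omitted. The difference of the
two equations (\ref{lin}) is
\begin{equation}\label{diff}
c_i(x_i-x_i^{-1})+b_i(x_{i+1}^{-1}-x_{i+1})=(x^{-1}-x)\theta_i.
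\end{equation}
Eliminating $e$ from (\ref{lin}) with $i=d$, we get
\begin{equation}\label{last}
a_d\theta_d(x+x^{-1})=\theta_d^2+a_d^2-c_d^2.
\end{equation}
In particular, if $a_d=0$, then $\theta_d=-k$ and $\Gamma$ is bipartite.

Let $\Delta$ be the graph induced on the neighbors of a vertex $\alpha$, and
let $B$ be its adjacency matrix. A vertex $z$ with $\partial(\alpha,z)=i$
divides $\Delta$ into the sets $\Delta_-,\Delta_0,\Delta_+$ of vertices at
distance $i-1,i,i+1$ from $z$. No edge joins $\Delta_-$ and $\Delta_+$.
Define vectors on $\Delta$ by
\[
f(\beta)=t_{\partial(\beta,z)}/t_i,\qquad f^-(\beta)=f(\beta)^{-1},\qquad
g(\beta)=\theta_{\partial(\beta,z)}.
\]
The entries of $f$ sum to $x\theta_i$ by (\ref{lin}). Evaluating
$AY_{z\beta}=g(\beta)Y_{z\beta}$ at $\alpha$ and multiplying by $t_2/t_i$, we
obtain the first of the following equations. The second is obtained in the
same way from $W^-$.
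\begin{align}
(y-1)Bf+(xy-1)f+x\theta_i\one&=yg,\label{loc}\\
(1-y)Bf^-+(x^{-1}-y)f^-+q\theta_i\one&=g.\label{loc2}
\end{align}

\begin{lemma}\label{lem:free}
If $a_1=0$, then $\Gamma$ is one of the graphs in Theorem~{\rm\ref{thm:1}}.
\end{lemma}
\begin{proof}
Since $B=0$, (\ref{loc}) shows that $xy\neq1$ and that $f(\beta)$ determines
$\partial(\beta,z)$. Thus $t_{i-1}\neq t_{i+1}$ for $0<i<d$, and
$t_{d-1}\neq t_d$ if $a_d>0$. If $a_i>0$, then (\ref{loc}) on $\Delta_0$ gives
$xy-1=(y-x)\theta_i$, which holds for at most one $i$. So either $\Gamma$ is
bipartite, or $a_1=\dots=a_{d-1}=0<a_d$. In the first case let
$\tilde\Gamma=\Gamma$. In the second let $\tilde\Gamma$ be the bipartite
double of $\Gamma$, which is distance-regular of diameter $2d+1$, and put
$t_j=t_{2d+1-j}$ for $j>d$.

Let $\alpha,\beta$ be at distance $2$ in $\tilde\Gamma$. Then
$z\mapsto t_{\partial(z,\alpha)}/t_{\partial(z,\beta)}$ is an eigenvector of
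$\tilde\Gamma$ with eigenvalue $\theta_2$. Let $z$ be at distance $j$ from
both vertices, where $j$ is less than the diameter. If $m$ neighbors of $z$
have distances $(j-1,j+1)$ from $(\alpha,\beta)$, then equally many have
distances $(j+1,j-1)$. Hence
\[
\theta_2-k=m(\tau+\tau^{-1}-2),\qquad \tau=t_{j+1}/t_{j-1}\neq1,
\]
and $m$ depends only on $j$. It follows that the partition of $\tilde\Gamma$
by the distances from $\alpha$ and $\beta$ is equitable, with parameters
independent of $\alpha,\beta$. That is, $\tilde\Gamma$ is $2$-homogeneous.

By \cite[Theorem~1.2]{N95}, a $2$-homogeneous bipartite distance-regular
graph of diameter at least $3$ is a cycle, a hypercube, or one of (d)--(f).
If $\Gamma$ is not bipartite, then $\tilde\Gamma$ has diameter at least $7$,
so its antipodal quotient $\Gamma$ is a cycle or the folded $(2d+1)$-cube.
\end{proof}

We assume from now on that $a_1>0$. Then $a_i>0$ for $1\leq i<d$ by
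\cite[Proposition~5.5.1]{BCN}, and $a_d>0$ since $\Gamma$ is not bipartite.

We shall use the following characterizations. A graph with the intersection
array of $H(d,m)$ is $H(d,m)$, or $m=4$ and it is a Doob graph \cite{E}. The
halved cubes and the folded halved cubes of diameter at least $3$ are
determined by their intersection arrays \cite{Ne,GK}.

\begin{lemma}\label{lem:sign}
If $x^2=1$, then $x_i=-1$ for all $i$, and $\Gamma$ is $H(d,4)$, the halved
$(2d+1)$-cube, or the folded halved $4d$-cube.
\end{lemma}
\begin{proof}
By (\ref{diff}), all $x_i$ are $\pm1$. If $y=1$, then (\ref{loc}) with $i=1$
gives $g$ the same value on $\Delta_0$ and $\Delta_+$, which is absurd. So
$y=-1$ and
\begin{equation}\label{loc3}
g=2Bf+(x+1)f-x\theta_i\one.
\end{equation}
Take adjacent vertices $\alpha,\beta$ at distances $i,i-1$ from $z$. Suppose
that $m$ of their common neighbors are at distance $i-1$ from $z$, and put
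$\phi=a_1-m+mx_i$. Applying (\ref{loc3}) to the neighborhoods of $\alpha$ and
of $\beta$, we get
\begin{equation}\label{edge}
\theta_{i-1}+x\theta_i=2\phi+(x+1)x_i,\qquad
\theta_i+x\theta_{i-1}=2x_i\phi+(x+1)x_i.
\end{equation}

First suppose $x=1$. If $x_i=-1$, then (\ref{edge}) gives $m=a_1/2$ and
$\theta_{i-1}+\theta_i=-2$. If $x_i=1$, it gives
$\theta_{i-1}+\theta_i=2a_1+2$. Taking $i=2$, we see that two non-adjacent
vertices of $\Delta$ have $a_1/2$ common neighbors in $\Delta$. Since
$\theta_1\neq\theta_3$, we have $x_3=1$, and so $c_2=(k-\theta_2)/2$ by
(\ref{lin}). Now let $\partial(\alpha,z)=2$. By (\ref{loc3}), each vertex of
$\Delta_0$ has $(\theta_3-\theta_2)/4$ neighbors in $\Delta_-$. Counting the
paths of length $2$ in $\Delta$ from a vertex of $\Delta_+$ to $\Delta_-$, we
find $c_2a_1/2\leq a_1(\theta_3-\theta_2)/4$. This means $\theta_3\geq k$, a
contradiction.

Therefore $x=-1$. Since $\theta_{i-1}\neq\theta_i$, (\ref{edge}) gives
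$x_i=-1$ and $\theta_{i-1}-\theta_i=2a_1-4m$. In particular
$\theta_1=k-2a_1$, and two non-adjacent vertices of $\Delta$ have a constant
number $\mu$ of common neighbors in $\Delta$. By (\ref{loc3}), $Bf$ vanishes
on $\Delta_0$ and equals $\phi_\pm=(\theta_{i\pm1}-\theta_i)/2$ on
$\Delta_\pm$. For $i=1$ this shows that adjacent vertices of $\Delta$ have
$a_1/2$ common neighbors in $\Delta$. Hence
\[
B^2=(a_1/2-\mu)B+(a_1-\mu)I+\mu J.
\]
A vertex of $\Delta_\pm$ has $(a_1-\phi_\pm)/2$ neighbors in $\Delta_\pm$, so
$B^2f=\phi_\pm(a_1-\phi_\pm)/2$ there. Thus, for $0<i<d$, the distinct numbers
$\phi_\pm$ are the roots of $\phi^2-2\mu\phi=2(a_1-\mu+\mu\theta_i)$. Their
sum is $2\mu$, and therefore
\[
\theta_i=k-2ia_1+2i(i-1)\mu.
\]
Also $\theta_i=k-2a_i$ by (\ref{lin}). Together with (\ref{rec}), these
equations determine the intersection array from $k,a_1,\mu$.

If $\mu=0$, then $\Delta$ is a disjoint union of cliques, so $a_1/2=a_1-1$.
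We obtain $a_1=2$, $c_i=i$ and $b_i=3(d-i)$. The local graphs of a Doob graph
have a hexagon as a component, so $\Gamma=H(d,4)$.

Let $\mu>0$, and let $r,s$ be the eigenvalues of $B$ on $\one^\perp$. Then
$r,s\neq-1$, and
\[
a_1=-2(rs+r+s),\qquad \mu=-(rs+2r+2s),\qquad k\mu=(a_1-r)(a_1-s).
\]
For $i=d$, the vector $f$ is not constant and $Bf=\phi_-(\one-f)/2$. So we may
assume $s=-\phi_-/2=(d-1)\mu-a_1/2$. Then $r,s$ are integers, and
\[
(d-2)rs+(2d-3)r+(2d-2)s=0.
\]
Here $rs=\mu-a_1\leq0$, and $rs=0$ would force $r=s=a_1=0$. If $s<0<r$, the
equation gives $|s|<2+1/(d-2)$. If $r<0<s$, it gives $|r|<2+2/(d-2)$. Hence
$(r,s)$ is $(4d-4,-2)$ or $(-2,2d-3)$, or else $d=3$ and $(r,s)=(-3,9)$. The
first two give the arrays of the folded halved $4d$-cube and of the halved
$(2d+1)$-cube. The last gives $(k,a_1,\mu)=(99,42,15)$ and $b_2=-27$, which is
impossible.
\end{proof}

The next lemma is due to Curtin and Nomura \cite{CN99}. We give a proof in
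order to make clear that no further hypothesis on the $t_i$ is needed.

\begin{lemma}\label{lem:geom}
Suppose $x^2\neq1$. Then there is a constant $K\neq0$ such that
\begin{equation}\label{K}
\theta_i-\theta_{i-1}=K(x_i^{-1}-x_i),\qquad x_i=xq^{i-1}
\qquad(1\leq i\leq d).
\end{equation}
Moreover $q\neq-1$, and $x_ix_j\neq1$ for $1\leq i\leq j\leq d$.
\end{lemma}
\begin{proof}
The first equality follows by induction on comparing (\ref{rec}) with
(\ref{diff}). It implies $x_i^2\neq1$, $x_ix_{i+1}\neq1$, and
\begin{equation}\label{g}
g=\theta_i\one+K(f^--f).
\end{equation}
Substituting $\theta_1=k+K(x^{-1}-x)$ and $b_1=k-1-a_1$ in (\ref{lin}) with
$i=1$, and eliminating $k$, we obtain
\begin{equation}\label{a1K}
(y-1)a_1=(1+x^{-1})\bigl(1-xy-K(x+y)\bigr).
\end{equation}
Let $\beta\in\Delta_\pm$ and $\xi=f(\beta)$, so that $\xi=x_{i+1}$ or
$x_i^{-1}$. On the neighbors of $\beta$, $f$ takes only the values $1$ and
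$\xi$. Hence $(Bf+\xi Bf^-)(\beta)=a_1(1+\xi)$. By (\ref{loc}), (\ref{loc2})
and (\ref{g}), this becomes
\[
K(y-\xi)(\xi^{-1}-\xi)+(1-xy)(\xi+x^{-1})+(1-y)a_1(1+\xi)
=(1-q)\theta_i(\xi+x).
\]
As a Laurent polynomial in $\xi$, the left side vanishes at $-x$ by
(\ref{a1K}). So the equation has the form $(\xi+x)\psi_i(\xi)=0$, where
\[
\psi_i(\xi)=K(\xi+q\xi^{-1})+\kappa-(1-q)\theta_i
\]
and $\kappa$ is independent of $i$. We have
$\psi_i(x_i^{-1})=\psi_{i-1}(x_i)$, and $x_i,x_i^{-1}$ are not both equal to
$-x$. So this common value is $0$. Thus, for $0<i<d$, the distinct numbers
$x_i^{-1}$ and $x_{i+1}$ are the roots of $\psi_i$, and their product is $q$.

Finally,
$0\neq\theta_j-\theta_{i-1}=K(x_i+\dots+x_j)\bigl((x_ix_j)^{-1}-1\bigr)$ for
$i\leq j$, which gives the last assertions.
\end{proof}

\begin{lemma}\label{lem:ham}
If $x^2\neq1$ and $q=1$, then $\Gamma=H(d,m)$ with $x+x^{-1}=2-m$.
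\end{lemma}
\begin{proof}
By (\ref{K}), $\theta_i$ is an affine function of $i$. Solving (\ref{lin})
shows that $b_i$ and $c_i$ are affine in $i$ as well, and that
$\theta_i-k=c_i(x+x^{-1}-2)$. So $c_i=i$ and $b_i=(d-i)(m-1)$, where
$m=a_1+2$. Now (\ref{lin}) with $i=d$ gives $x+x^{-1}=2-m$. In particular
$m\neq4$, so $\Gamma=H(d,m)$.
\end{proof}

\section{Properties of the parameters $x$ and $q$}\label{sec:4}

It remains to exclude the case
\begin{equation}\label{H}
a_1>0,\qquad x^2\neq1,\qquad q^2\neq1,
\end{equation}
which we assume in this section and the next.

Put $h=K/(e(x-y))$. By (\ref{K}), $\theta_i=k+he(x-qx_i)(1-xx_i)/x_i$ for
$i\geq1$. Solving (\ref{lin}), first for $i=d$ and then for $0<i<d$, we obtain
the formulas of \cite{CN99} in the form
\begin{equation}\label{array}
\begin{aligned}
k&=\frac{h(eq-x)(1+ex^2)}{1-x},&
b_i&=\frac{hq(e-x_i)(1-xx_i)(1+exx_{i+1})}{(1-x_{i+1})(1-x_ix_{i+1})},\\
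c_d&=\frac{he(x-eq)(1+x)}{1-e},&
c_i&=\frac{h(x-x_{i+1})(1-ex_{i+1})(x_i+ex)}{(1-x_i)(1-x_ix_{i+1})}.
\end{aligned}
\end{equation}
The condition $c_1=1$ and (\ref{a1K}) then give
\begin{equation}\label{a1}
K=\frac{e(1-x)(1-xy)}{x(1-ey)(1+e)},\qquad
a_1=-\frac{(1+x)(1-xy)(1+ex)(1-eq)}{x(1-y)(1-ey)(1+e)}.
\end{equation}
All denominators are nonzero by Lemma~\ref{lem:geom}. Since $a_1b_1\neq0$,
the numbers $1+ex$, $1-eq$ and $1+exy$ are also nonzero.

\begin{lemma}\label{lem:field}
The field $L=\QQ(x)$ contains $q$. Either $L=\QQ$, or $L$ is quadratic and
$x,q$ have norm $1$.
\end{lemma}
\begin{proof}
An automorphism of $\CC$ maps $E_i$ to $E_{\pi(i)}$ for a permutation $\pi$
fixing $0$. By Lemma~\ref{lem:dual}, $\pi$ preserves the intersection numbers.
Suppose $\pi(j)=1$ with $j\neq1$. Then
$p_{11}^{\pi(1)}=p_{jj}^1=k_ja_j/k>0$, so $\pi(1)=2$ and $k_2=k$. A
distance-regular graph with $d\geq3$ and $k_2=k$ is a cycle or a Taylor graph
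\cite[Theorem~1.5.5]{BCN}, and this contradicts $a_1a_d>0$. Hence $\pi(1)=1$,
so $\pi$ is the identity. Thus all $\theta_i$ are rational.

If $\theta_d=0$, then (\ref{diff}) gives $e^2=1$, contrary to
Lemma~\ref{lem:geom}. So $x+x^{-1}\in\QQ$ by (\ref{last}). The two equations
(\ref{lin}) with $i=1$ express $y$ and $y^{-1}$ as the values, at $x$ and
$x^{-1}$, of one Laurent polynomial over $\QQ$. The result follows.
\end{proof}

The strong regularity in the next lemma was first proved in \cite{CN04}.

\begin{lemma}\label{lem:local}
The graph $\Delta$ is strongly regular, and the numbers
\begin{align}
r&=-\frac{(1-xy)(1+ex)}{x(1-y)(1+e)}
=-1+\frac{(x-1)(1+exy)}{x(1-y)(1+e)},\label{r}\\
s&=-\frac{(1-xy)(1-eq)}{(1-y)(1-ey)}
=-1+\frac{y(x-1)(1-q^{d-1})}{(1-y)(1-ey)}\label{s}
\end{align}
are rational integers. Moreover,
\begin{equation}\label{pos}
\frac{x-y}{(1+x)(1-y)}>0,\qquad \frac{1-xy}{(1+x)(1-y)}>0.
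\end{equation}
\end{lemma}
\begin{proof}
Take $z\in\Delta$. The values $x^{-1},1,y$ of $f$ are distinct, so
$\one,f,f^-$ span the vectors which are constant on each of
$\Delta_-=\{z\}$, $\Delta_0$ and $\Delta_+$. By (\ref{loc}), (\ref{loc2}) and
(\ref{g}), $(1-y)B$ acts on $f,f^-$ modulo $\one$ by the matrix
\[
\begin{pmatrix}xy-1+yK&-K\\-yK&y-x^{-1}+K\end{pmatrix}.
\]
By (\ref{a1}), its eigenvalues are $(1-y)r$ and $(1-y)s$. So every column of
the symmetric matrix $(B-rI)(B-sI)$ is constant, and this matrix equals
$\mu J$ for some $\mu$. As $\Delta$ is neither complete nor edgeless, it is
strongly regular, $r+s$ and $rs=\mu-a_1$ are integers, and
$0\leq\mu\leq a_1$. The expressions for $r,s$ are invariant under
$(x,q)\mapsto(x^{-1},q^{-1})$. So $r,s$ are rational by
Lemma~\ref{lem:field}, and hence integers. The two quotients in (\ref{pos})
are nonzero, and they equal $\mu/a_1$ and $1-\mu/a_1$ by (\ref{a1}).
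\end{proof}

Inequalities of the following kind were obtained in \cite{CW,C}.

\begin{lemma}\label{lem:real}
Suppose that $x$ is real and $|x|<1$. Then $-1<y<0$, $|q|>1$ and $|exy|<1$.
If $q<0$, then $d$ is even.
\end{lemma}
\begin{proof}
By (\ref{a1}) and (\ref{pos}),
\begin{equation}\label{neg}
x(1+ex)(1-eq)(1-ey)(1+e)<0.
\end{equation}
Suppose $y>0$. Then (\ref{pos}) forces $x>0$, and either $y<x$ or $y>1$. So
$eq$ and $ey$ are positive and lie on the same side of $1$, contrary to
(\ref{neg}). Hence $y<0$, and (\ref{pos}) gives $y<x$ and $xy<1$.

Let $x<0$, so that $q>1$ and $e<0$. If $e>-1$, then $|exy|<1$. If $e<-1$, then
$r$ is a negative integer by (\ref{r}). So $1+r\leq0$, and the second
expression in (\ref{r}) gives $-1<exy<0$. In both cases
$|y|^3\leq|exy|<1$.

Let $x>0$, so that $q<0$. By (\ref{neg}), $e<0$ and $d$ is even. Also, one of
$|ex|,|eq|,|ey|,|e|$ is greater than $1$ and another is less than $1$. The
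former implies $|q|>1$. Then $|ex|$ is the least of the four, so
$y^2\leq|ex|<1$ and $|exy|<1$.
\end{proof}

\begin{lemma}\label{lem:val}
Let $\|\cdot\|$ be a non-archimedean absolute value of $L$ such that $\|x\|$
and $\|q\|$ are not both $1$. Then, after replacing $W$ by $W^-$ if necessary,
we have $\|q\|>1$ and $\|xy\|\geq1$.
\end{lemma}
\begin{proof}
We may assume that $\|q\|>1$, or that $\|q\|=1>\|x\|$. It suffices to prove
$\|xy\|\geq1$. Suppose not. Then $\|x\|<1$ and $\|1-xy\|=1$. If $\|ex\|<1$,
then $\|y\|^2\leq\|ex\|<1$, and
\[
\|r\|^{-1}=\|x(1+e)\|\leq\max(\|x\|,\|ex\|)<1.
\]
If $\|ex\|\geq1$, then $\|q\|,\|ey\|,\|eq\|>1$, and
\[
\|s\|^{-1}=\|x(1-y)\|\leq\max(\|x\|,\|xy\|)<1.
\]
Both contradict $r,s\in\ZZ$.
\end{proof}

\section{Baxterization and integrality}\label{sec:5}

In this section we prove that $x$ and $q$ are units. We introduce a spectral
parameter, as in Jones's Baxterization \cite{JoB}, and build idempotents by
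the fusion procedure \cite{KRS,We}. Put $Q=-e$, and define
\[
\rho_i(u)=\prod_{j=i+1}^d\frac{u+x_j}{1+ux_j},\qquad
R(u)=\sum_i\rho_i(u)E_i,\qquad R^*(u)=\sum_i\rho_i(u)E_i^*.
\]
By Lemma~\ref{lem:geom}, these are defined at $u=1$ and $u=Q$, and we have
$R(1)=I$, $R(Q)=E_d$. Let $A^*=\sum_i\theta_iE_i^*$. By
Lemma~\ref{lem:braid}, we may put
\[
C=U^{*-1}AU^*=UA^*U^{-1},\qquad C'=U^*AU^{*-1}=U^{-1}A^*U.
\]
Conjugation by $\Omega$ interchanges $A$ and $A^*$, $C$ and $C'$, and $R$ and
$R^*$. The blocks $E_i^*AE_j^*$ vanish for $|i-j|>1$. For $|i-j|\leq1$ and
$\xi=t_i/t_j$, we have
\begin{equation}\label{block}
E_i^*CE_j^*=\xi E_i^*AE_j^*,\qquad E_i^*C'E_j^*=\xi^{-1}E_i^*AE_j^*,
\end{equation}
and $(u+\xi)\rho_i(u)=(1+u\xi)\rho_j(u)$. This proves the first two of the
following relations, and conjugation by $\Omega$ gives the other two:
\begin{equation}\label{inter}
\begin{aligned}
R^*(u)(uA+C)&=(A+uC)R^*(u),\\
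R^*(u)(A+uC')&=(uA+C')R^*(u),\\
R(u)(uA^*+C')&=(A^*+uC')R(u),\\
R(u)(A^*+uC)&=(uA^*+C)R(u).
\end{aligned}
\end{equation}

The next lemma is the part of the Yang--Baxter equation that we need. Its
proof uses the device of operators permuting parameters (compare \cite{De}).

\begin{lemma}\label{lem:YB}
As rational functions of $u$,
\[
(I-E_d^*)R(u)R^*(Qu)E_d=0,\qquad (I-E_d)R^*(u)R(Qu)E_d^*=0.
\]
\end{lemma}
\begin{proof}
Define
\[
G(u_1,u_2,u_3)=u_1A+u_2C+u_3A^*-Q(u_1^{-1}A+u_2^{-1}C'+u_3^{-1}A^*).
\]
By (\ref{inter}), conjugation by $R^*(u_1/u_2)$ interchanges $u_1$ and $u_2$,
and conjugation by $R(u_2/u_3)$ interchanges $u_2$ and $u_3$. Hence
\begin{equation}\label{GG}
R(u)R^*(Qu)\,G(Qu,1,Q)=G(1,Q,Qu)\,R(u)R^*(Qu).
\end{equation}
Put $\lambda=Qu-u^{-1}$ and $G_0=(1-Q)A+QC-C'$. Then
\[
G(1,Q,Qu)=\lambda A^*+G_0,\qquad G(Qu,1,Q)=\lambda A-\Omega G_0\Omega^{-1}.
\]
The function $1-Q+Q\xi-\xi^{-1}$ vanishes at $\xi=1$ and at
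$\xi=-Q^{-1}=t_{d-1}/t_d$. So $G_0E_d^*=0$ by (\ref{block}), and
$G(Qu,1,Q)$ acts on $E_dV$ as the scalar $\lambda\theta_d$. By (\ref{GG}),
$R(u)R^*(Qu)E_dV$ lies in the kernel of $A^*-\theta_dI+\lambda^{-1}G_0$. This
kernel contains $E_d^*V$. For large $|u|$ its dimension is at most $k_d$, by
semicontinuity of the rank, so it equals $E_d^*V$. This proves the first
identity. The second is its conjugate by $\Omega$.
\end{proof}

\begin{lemma}\label{lem:F}
The diagonal entry $F(u)=n^{-1}\sum_ik_i\rho_i(u)$ of $R(u)$ satisfies
\[
F(u)=F(0)\prod_{l=1}^d\frac{1-uxx_l}{1+ux_l},\qquad F(0)\neq0.
\]
\end{lemma}
\begin{proof}
Let $\hat\omega$ be the unit vector at $\omega$, and let $v_i$ be the entry of
$v=R(u)\hat\omega$ at distance $i$ from $\omega$, so that $v_0=F(u)$. Since
$A^*\hat\omega=k\hat\omega$ and $C\hat\omega=xA\hat\omega$, the last relation
of (\ref{inter}) gives $(uA^*+C-uxA)v=kv$, that is,
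\[
c_i(x_i-ux)v_{i-1}+a_i(1-ux)v_i+b_i(x_{i+1}^{-1}-ux)v_{i+1}
=(k-u\theta_i)v_i.
\]
Using $c_ix_i+a_i+b_ix_{i+1}^{-1}=\theta_i/x$, we obtain
$(1-uxx_i)v_i=(x_i-ux)v_{i-1}$ by induction on $i$. Hence
\[
v_d\prod_l(1-uxx_l)=v_0\prod_l(x_l-ux).
\]
The two products are coprime polynomials in $u$, because $x_ix_j\neq1$. Each
$v_i\prod_l(1+ux_l)$ is a polynomial of degree at most $d$. So
$v_0\prod_l(1+ux_l)$ is a constant multiple of $\prod_l(1-uxx_l)$. The
constant is nonzero since $F(1)=1$.
\end{proof}

\begin{lemma}\label{lem:tower}
Suppose $1+x_lQ^i\neq0$ for all $l$ and all $i\geq1$. Then, for every $N$, the
numbers
\[
n^NF(Q)F(Q^2)\cdots F(Q^j)\qquad(0\leq j<2N)
\]
form a non-increasing sequence of non-negative integers.
\end{lemma}
\begin{proof}
We define operators on $V^{\otimes N}=\CC^{X^N}$. Let $R_{2i-1}(u)$ act as
$R(u)$ on the $i$-th factor, and let $R_{2i}(u)$ be the diagonal matrix with
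entry $\rho_{\partial(z_i,z_{i+1})}(u)$ at $(z_1,\dots,z_N)$. Operators whose
subscripts differ by at least $2$ commute. The operator $S_j=R_j(Q)$ is an
idempotent, and $R_j(u)S_j=S_j$. By fixing all coordinates but one, we see that
the pair $(R_{j-1},R_j)$ is a direct sum of pairs $(R,R^*)$ or $(R^*,R)$, with
varying $\omega$. So Lemma~\ref{lem:YB} gives
\[
(I-S_j)R_{j-1}(Q^{j-1})R_j(Q^j)S_{j-1}=0\qquad(j\geq2).
\]

Put $\Pi_0=I$ and $\Pi_j=\Pi_{j-1}R_j(Q^j)\Pi_{j-1}$. We claim that $\Pi_j$ is
an idempotent whose image is the space $V_j$ of vectors fixed by
$S_1,\dots,S_j$. This is clear for $j=1$. For $j\geq2$, induction shows that
$\Pi_j$ is the identity on $V_j$ and has image in $V_{j-1}$. Moreover,
\[
(I-S_j)\Pi_j
=\Pi_{j-2}(I-S_j)R_{j-1}(Q^{j-1})R_j(Q^j)S_{j-1}\Pi_{j-1}=0,
\]
which proves the claim.

If $j=2i-1$, then $\Pi_{j-1}$ is diagonal in the $i$-th coordinate. If $j=2i$,
then $\Pi_{j-1}$ acts trivially on the $(i+1)$-st factor. Summing over the
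coordinate in question, we get in both cases
\[
\dim V_j=\operatorname{tr}\bigl(\Pi_{j-1}R_j(Q^j)\bigr)=F(Q^j)\dim V_{j-1}.
\qedhere
\]
\end{proof}

We need the following theorem, which goes back to A.~Schinzel; see
\cite[Theorem~1]{CS}. If $\eta,\eta'$ are nonzero elements of a number field,
and $\eta'$ is congruent to a power of $\eta$ modulo all but finitely many
prime ideals, then $\eta'$ is a power of $\eta$.

\begin{proposition}\label{prop:unit}
The numbers $x$ and $q$ are units of the ring of integers of $L$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:val}, we may assume $\|q\|>1$ and
$\|x\|\geq\|q\|^{-1/2}$ for some non-archimedean absolute value. Since
$d\geq3$, we have $\|Q\|\geq\|q\|^{3/2}$. So $\|x_lQ^i\|>1$ and
$\|xx_lQ^i\|>1$ for all $l$ and all $i\geq1$. Thus Lemma~\ref{lem:tower}
applies, and $F(Q^i)\neq0$ by Lemma~\ref{lem:F}. It follows that
$0<F(Q^i)\leq1$ for all $i\geq1$.

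First suppose that $L$ is imaginary. Then $Q$ and all $x_l$ lie on the unit
circle by Lemma~\ref{lem:field}. As $Q$ is not a root of unity, its positive
powers are dense in the circle. So $F$ has no pole, and is constant by
Lemma~\ref{lem:F}. But $F(1)=1$ and $F(Q)=k_d/n$, a contradiction.

Next suppose that $L$ is real. Let $\mathfrak p$ be a prime of $L$ at which
$n,x,q,F(0)$ are units, and choose $j\geq1$ with
$Q^{j+1}\equiv1\pmod{\mathfrak p}$. The denominator of $F(Q^j)$ in
Lemma~\ref{lem:F} contains the factor $1+x_dQ^j=1-Q^{j+1}$. By the integrality
in Lemma~\ref{lem:tower}, some factor $1-xx_lQ^i$ of a numerator vanishes
modulo $\mathfrak p$. Since
\[
xx_l=Q^2q^{-(2d-1-l)},\qquad 0<2d-1-l<2d,
\]
the element $q^{(2d)!}$ is congruent to a power of $Q$ modulo $\mathfrak p$.
By the theorem quoted above, $q^{(2d)!}=Q^m$ for an integer $m$, and $m\neq0$
as $\|q\|>1$. This relation between $x$ and $q$ implies
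\[
\frac{\log|x|}{\log|q|}=\frac{\log\|x\|}{\log\|q\|}\geq-\frac12.
\]
The left side is unchanged on passing to $W^-$, and it is less than $-1$ by
Lemma~\ref{lem:real}. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:6}

\begin{proposition}\label{prop:none}
The case {\rm(\ref{H})} does not occur.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:geom} and Proposition~\ref{prop:unit}, the eight numbers
$\pm1,x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$ are distinct units of $L$. So $L$ is
real quadratic. We may assume $|x|<1$. By Lemma~\ref{lem:real}, there are a
unit $\eps>1$ of norm $1$ and coprime positive integers $a,b$ such that
\begin{equation}\label{ab}
y=-\eps^{-a},\qquad q=\pm\eps^b,\qquad (d-3)b<3a.
\end{equation}
Put $T_j=\eps^j+\eps^{-j}$ and $T=T_1$. Then $T$ is an integer, $T\geq3$, and
the norm of $\eps^j\pm1$ has absolute value $T_j\pm2$.

We compute in $\ZZ[\eps]$ modulo $1-y$. Here $x\equiv q^{-1}$ and
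$exy\equiv q^{d-3}$, so the second expressions in (\ref{r}) and (\ref{s}) give
\begin{equation}\label{cong}
(q-1)(q^{d-3}+1)\equiv0,\qquad (q-1)(q^{d-1}-1)\equiv0.
\end{equation}
Hence $(q-1)(q^2+1)\equiv0$, and $q^4\equiv1$. Thus $\eps^a+1$ divides
$\eps^j-1$, where $j=\gcd(2a,4b)$. If $j<2a$, then $j\leq a$ and
$0<T_j-2<T_a+2$, which is impossible. So $2a$ divides $4b$, and $a\leq2$.

Suppose $a=2$. Then $b$ is odd, and
$\ZZ[\eps]/(\eps^2+1)=\ZZ[\sqrt{-1}]/(T)$, where $q$ maps to $\pm\sqrt{-1}$.
Since $T\geq3$, the second congruence in (\ref{cong}) forces
$d\equiv1\pmod4$. By (\ref{ab}), $d=5$ and $b=1$. Then $x_4^2=1$, contrary to
Lemma~\ref{lem:geom}.

So $a=1$, and $b\geq2$ because $x_3^2\neq1$. If $d\geq4$, then (\ref{ab})
gives $d=4$ and $b=2$, so $ex=\pm1$. This contradicts Lemma~\ref{lem:geom} or
$a_1\neq0$. Hence $d=3$, and $q=\eps^b$ by Lemma~\ref{lem:real}. As $ey\neq1$,
we have $b\geq3$.

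Put $j=b-1\geq2$. By (\ref{r}), $1+e=1-\eps^j$ divides
$(1-\eps^{-j-3})(1+\eps^{-2})$, and hence divides $(\eps^3-1)(\eps^2+1)$.
Therefore
\[
T_j-2\quad\text{divides}\quad(T_3-2)T^2=(T-2)(T^2+T)^2.
\]
If $j$ is even, then $T^2-4$ divides $T_j-2$, so $T+2$ divides $4$, which is
impossible. Also $j\neq5$, since $T_5-2=(T-2)(T^2+T-1)^2$. If $j\geq6$, then
$T_j-2\geq(T_3-2)(T_3+2)>(T_3-2)T^2$. So $j=3$, that is,
\[
x=-\eps^{-5},\qquad y=-\eps^{-1},\qquad e=-\eps^3.
\]
Now (\ref{array}) and (\ref{a1}) give
\begin{align*}
k&=(T+1)(T-1)^2(T^2-3)(T^3+T^2-2T-1),\\
b_1&=(T^2-2)(T^2+T-1)(T^2-T-1)^2,\\
b_2&=(T^2-1)(T^2-T-1),\\
c_2&=(T+1)(T-1)^2(T^2-2)(T^2-T-1),\\
c_3&=(T^2-1)(T^2-3)(T^2+T-1)(T^2-T-1),
\end{align*}
and $a_3=k-c_3=T(T^2-1)(T^2-3)$. Then
\[
p_{33}^1=\frac{b_1b_2a_3}{c_2c_3}=\frac{T(T^2-T-1)}{T-1}
=T^2-1-\frac1{T-1},
\]
which is not an integer for $T\geq3$.
\end{proof}

We can now prove Theorem~\ref{thm:1}. The necessity of the list, and the last
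assertion, follow from Lemmas~\ref{lem:free}--\ref{lem:ham} and
Proposition~\ref{prop:none}.

The converse consists of known constructions. For the models
$W(\alpha,\beta)=t(\alpha-\beta)$ on abelian groups \cite{BB,BBJ}, each
$Y_{\alpha\beta}$ is a multiple of a character, so $N(W)$ contains all
translation-invariant matrices. For the $n$-cycle, take $t(z)=t_0\xi^{z^2}$ on
$\ZZ_n$, where $\xi$ has order $n$ or $2n$ according as $n$ is odd or even.
For (c), take $t(z)=(-1)^{\operatorname{wt}(z)/2}$ on the binary vectors of
even weight and length $2d+1$, or on those of length $4d$ modulo $\one$. Note
that the folded and the halved $(2d+1)$-cube have the same Bose--Mesner
algebra. For (e), see \cite{N94} and \cite[Section~15]{NT1}.

A complete graph affords a Potts model. By \cite{J}, a strongly regular graph
as in (f) carries a spin model with $t_1\neq t_2$, and it affords this model
because $I,J,W\in N(W)$. Finally,
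$N(W_1)\otimes N(W_2)\subseteq N(W_1\otimes W_2)$. So (b) is obtained from
tensor powers of Potts models, and (d), (f) by tensoring with a Potts model of
size $2$. Theorem~\ref{thm:1} is proved.

\section{Spin models of prime size}\label{sec:7}

We return to the setting of Section~\ref{sec:2}. The first lemma is a
uniqueness property for arbitrary primitive schemes. For a related result on
$P$-polynomial schemes, see \cite{ChS}.

\begin{lemma}\label{lem:unique}
Suppose that the scheme of $M$ is primitive, and let $\KK$ be the field
generated by the $P_{ij}$. Then the ratios $t_i/t_0$ generate an extension of
$\KK$ of degree at most $2$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an automorphism of $\CC$ fixing $\KK$. It fixes every $E_i$
and $E_i^*$. Write $U_1,U_1^*,\Omega_1$ for the images of $U,U^*,\Omega$. By
Lemma~\ref{lem:braid}, $Z=\Omega^{-1}\Omega_1$ commutes with all $E_i$ and
$E_i^*$. From $U_1U_1^*U_1=UU^*UZ$ we obtain
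\[
(U^{-1}U_1)(U_1^*U^*)=U^*UU_1^{-1}U^*Z=(U^*U_1^*)(U_1U^{-1}).
\]
Thus $U^{-1}U_1\in M$ commutes with the diagonal matrix $U^*U_1^*$. If the
former is not scalar, then it is nonzero on the edges of a connected graph on
$X$, by primitivity, and so the latter is scalar. Hence $\sigma$ either fixes
all the $t_i/t_0$ or inverts all of them.
\end{proof}

Now let $n=p$ be a prime and $d\geq2$. The scheme is then primitive.
A.~Hanaki and K.~Uno \cite{HU} proved that $k_1=\dots=k_d=k=(p-1)/d$, and that
the eigenmatrix is that of the cyclotomic scheme if $\KK$ is abelian over
$\QQ$. Here $k\geq2$, because $p$ is odd and the scheme is symmetric.

By Lemma~\ref{lem:dual}, $P_{ij}=P_{ji}$ for $i,j\geq1$. If automorphisms
$\sigma,\sigma'$ permute the $E_i$ by $\pi,\pi'$, then
$\sigma(P_{ij})=P_{\pi(i)j}=P_{i\pi(j)}$. So both $\sigma\sigma'$ and
$\sigma'\sigma$ send $P_{ij}$ to $P_{\pi(i)\pi'(j)}$, and $\KK$ is abelian.
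Hence $\KK$ is the subfield of degree $d$ of the $p$-th cyclotomic field, and
for each $i\geq1$ the numbers $P_{i1},\dots,P_{id}$ are its Gaussian periods.
They form an integral basis of $\KK$.

Put $\tau_i=t_i/t_0$. Let $\OO$ be the valuation ring of
$\KK(\tau_1,\dots,\tau_d)$ at a prime above $p$, with uniformizer $\varpi$,
residue field $\mathbb F$, and valuation $v$ normalized by $v(p)=1$. By
Lemma~\ref{lem:unique},
\begin{equation}\label{ram}
v(\varpi)\geq\frac1{2d}.
\end{equation}

\begin{lemma}\label{lem:one}
We have $\tau_i\in1+\varpi\OO$ for all $i$.
\end{lemma}
\begin{proof}
We have $P_{ij}\equiv k_j\not\equiv0\pmod\varpi$. Choose $i$ with $v(\tau_i)$
minimal. Then (\ref{basic}) with $j=i$ gives $2v(\tau_i)\geq v(\tau_i)$, so
all $\tau_l$ lie in $\OO$. The same holds for their inverses. Now
(\ref{basic}) shows that, modulo $\varpi$, a column of $W/t_0$ is an
eigenvector of $A_j$ with eigenvalue $k_j\tau_j$. Every eigenvalue of $A_j$ is
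congruent to $k_j$, so $\tau_j\equiv1$.
\end{proof}

For $1\leq i\leq d$, put $L_i=\OO^X\cap E_iV$, and let $\Lambda_i$ consist of
the vectors of $L_i$ which are constant modulo $\varpi$. Define
\[
\Lambda=\OO\one\oplus\Lambda_1\oplus\dots\oplus\Lambda_d.
\]
By Lemmas~\ref{lem:dual} and \ref{lem:one}, every $Y_{\alpha\beta}$ lies in
$\Lambda$. The image of $L_i$ in $\mathbb F^X$ has dimension $k$ and contains
$\one$.

\begin{lemma}\label{lem:ring}
The lattice $\Lambda$ is closed under $\circ$, and $v(\varpi)=1/(2d)$.
\end{lemma}
\begin{proof}
By the index of a sublattice we mean the valuation of the determinant of the
inclusion. Let $H$ be the lattice of vectors in $\ZZ_{(p)}^X$ with coordinate
sum $0$. Via $A_j\mapsto P_{1j}$, it is a torsion-free module over the
integral closure $S$ of $\ZZ_{(p)}$ in $\KK$. The prime $p$ is totally and
tamely ramified in $\KK$. So $S=\ZZ_{(p)}[\eta]$ is a discrete valuation ring,
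and the conjugates $\eta_1,\dots,\eta_d$ of its uniformizer $\eta$ satisfy
$v(\eta_i-\eta_j)=1/d$ for $i\neq j$. In particular $H\cong S^k$.

Let $\varphi(\xi)=\prod_i(\xi-\eta_i)$. The eigenvectors of $\eta$ in
$\OO\otimes S=\OO[\xi]/(\varphi)$ are the $\OO$-multiples of the polynomials
$\varphi(\xi)/(\xi-\eta_i)$. The determinant of these polynomials is
$\pm\prod_{i<j}(\eta_i-\eta_j)$, which has valuation $(d-1)/2$. So
$L_1\oplus\dots\oplus L_d$ has index $k(d-1)/2$ in $\OO\otimes H$. Further,
$\OO\one\oplus(\OO\otimes H)$ has index $1$ in $\OO^X$, and $\Lambda_i$ has
index $(k-1)v(\varpi)$ in $L_i$. By (\ref{ram}), the index of $\Lambda$ in
$\OO^X$ is
\begin{equation}\label{index}
1+\frac{k(d-1)}2+d(k-1)v(\varpi)\geq\frac p2.
\end{equation}

Fix $\alpha\in X$. The families $(Y_{\gamma\alpha})_{\gamma\in X}$ and
$(Y_{\alpha\gamma})_{\gamma\in X}$ span two sublattices of $\Lambda$. By
(\ref{type2}), the matrix of the standard bilinear pairing between the two
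families is $pI$, so the indices of these lattices in $\OO^X$ add up to $p$.
Hence both lattices equal $\Lambda$, and equality holds in (\ref{index}). As
$k\geq2$, this gives $v(\varpi)=1/(2d)$. Since
$Y_{\alpha\beta}\circ Y_{\gamma\alpha}=Y_{\gamma\beta}$, we get
$Y_{\alpha\beta}\circ\Lambda=\Lambda$ for all $\beta$, and so
$\Lambda\circ\Lambda\subseteq\Lambda$.
\end{proof}

\begin{lemma}\label{lem:two}
We have $k=2$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the image of $L_1$ in $\mathbb F^X$, and let
$\mathcal C^j$ be the span of the entrywise products of $j$ vectors of
$\mathcal C$. We have $\varpi L_1\subseteq\Lambda$, and the coordinate sum of
any vector of $\Lambda$ lies in $p\OO=\varpi^{2d}\OO$. So Lemma~\ref{lem:ring}
shows that, for $1\leq j\leq2d-1$, all vectors of $\mathcal C^j$ have
coordinate sum $0$.

We apply Kneser's theorem for codes, due to D.~Mirandola and G.~Z\'emor
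\cite[Theorem~3.3]{MZ}. For nonzero subspaces $\mathcal S,\mathcal T$ of
$\mathbb F^X$, it states that the span $\mathcal{ST}$ of their entrywise
products satisfies
\[
\dim\mathcal{ST}\geq\dim\mathcal S+\dim\mathcal T
-\dim\{w\in\mathbb F^X\mid w\circ\mathcal{ST}\subseteq\mathcal{ST}\}.
\]
The last space is a subalgebra of $\mathbb F^X$, so it is spanned by the
characteristic vectors of the cells of a partition of $X$. If
$\mathcal{ST}=\mathcal C^j$ with $j\leq2d-1$, these vectors lie in
$\mathcal C^j$, because $\one\in\mathcal C^j$. Then every cell has size
divisible by $p$, so there is only one cell. By induction,
\[
(2d-1)(k-1)+1\leq\dim\mathcal C^{2d-1}\leq p-1=dk.
\]
This says $(d-1)(k-2)\leq0$, so $k=2$.
\end{proof}

We now prove Theorem~\ref{thm:2}. Suppose first that $W$ is symmetric. Let $M$
consist of the symmetric matrices in $N(W)$; it is the Bose--Mesner algebra of
a symmetric scheme. If $d=1$, then $W$ is a Potts model by (\ref{type2}). If
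$d\geq2$, then $M$ is the Bose--Mesner algebra of the $p$-cycle by
Lemma~\ref{lem:two}. So we may take $X=\ZZ_p$ and
$W(\alpha,\beta)=t(\alpha-\beta)$. The vectors $Y_{01}$ and $Y_{10}$ are linear
combinations of $\chi$ and $\chi^{-1}$ for one nontrivial character $\chi$,
and $Y_{01}\circ Y_{10}=\one$. As $\chi^2,1,\chi^{-2}$ are linearly
independent, $Y_{01}$ is a multiple of a character.

Suppose next that $W$ is not symmetric. Then $p$ is odd, since every scheme of
order $2$ is symmetric. By \cite[Proposition~2]{JN}, $W^TW^{-1}\in N(W)$ is a
permutation matrix, and it is not $I$. All its powers have constant diagonal,
so it is a $p$-cycle. It commutes with $W$ and has all $Y_{\alpha\beta}$ as
eigenvectors. So again we may take $X=\ZZ_p$ and
$W(\alpha,\beta)=t(\alpha-\beta)$, with $Y_{01}$ a multiple of a character.

In both cases $t(z)/t(z-1)=\lambda\xi^z$ with $\xi^p=1$, and $\xi\neq1$ since
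$W$ is invertible. Thus $t(z)=t(0)\lambda^z\xi^{z(z+1)/2}$, and $t(p)=t(0)$
gives $\lambda^p=1$. Hence $W$ has the form (\ref{cyclic}), and
Theorem~\ref{thm:2} is proved.

\medskip
We close with the questions which these results leave open.
\begin{enumerate}
\item Which strongly regular graphs afford a spin model? In particular, do the
graphs in Theorem~\ref{thm:1}\,(f) exist for some $\gamma>2$?
\item Is every spin model of squarefree size a tensor product of Potts models
and models on cyclic groups?
\end{enumerate}

\end{document}
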